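\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mr}{Main Result}
\newtheorem*{introth}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tM}{\widetilde M}
\newcommand{\bb}{\mathbf b}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ep}{\varepsilon}

\title[From Lefschetz pencils to integrable systems]{From Lefschetz pencils to integrable systems with finitely many degenerate orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed symplectic 4-manifold with rational symplectic class is shown to carry a smooth completely integrable Hamiltonian system whose singularities are non-degenerate outside finitely many orbits, and each of whose fibers is a finite union of orbits. No symmetry is assumed. As a consequence, a closed symplectic manifold of any dimension with rational class carries an integrable system which is non-degenerate outside a set of codimension three.
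\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the existence of integrable systems with controlled singularities on closed symplectic manifolds. The structure theory of such systems, for instance the work of Zung \cite{Zu} and the classifications of Delzant \cite{De} and of Pelayo \& V\~u Ng\d{o}c \cite{PV}, rests on the non-degeneracy of singular points. Much less is known about which manifolds carry systems that are non-degenerate, or nearly so (cf.\ \cite{BMMT} for open problems in the area).

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$. An \textbf{integrable system} on $M$ is a smooth map $\Phi:M\to\R^n$ whose components Poisson commute and are independent almost everywhere. Their flows define an $\R^n$-action, whose orbits are the \textbf{orbits} of the system. If nothing is asked of the singularities, existence is easy. Following Brailov and Fomenko (cf.\ \cite{Fo}), one fills $M$ up to measure zero with disjoint Darboux domains and uses functions which are flat along their boundaries. These boundaries are hypersurfaces of degenerate points.

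Better systems have mostly come from symmetry. Hohloch, Sabatini \& Sepe \cite{HSS} describe how a semi-toric system on a 4-manifold determines the Karshon graph \cite{Ka} of its circle action. In the opposite direction, Hohloch \& Palmer \cite{HP} extend every effective Hamiltonian circle action on a closed 4-manifold to an integrable system with finitely many degenerate orbits. However, only rational and ruled 4-manifolds have such actions. Similarly, the closed almost toric 4-manifolds form a short list (cf.\ Leung \& Symington \cite{LS}). The constructions of Harada \& Kaveh \cite{HK} and of Evans \& Mauri \cite{EM} apply to other spaces, but in general produce maps which are only continuous.

One is led to ask whether systems with finitely many degenerate orbits are tied to special geometry. They are not (cf.\ Theorem \ref{thm:main}).

\begin{mr}
Every closed symplectic 4-manifold with rational symplectic class carries an integrable system with only finitely many degenerate orbits, each of whose fibers is a finite union of orbits.
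\end{mr}

This covers all smooth projective surfaces with the Fubini--Study form, ball quotients included. It also covers every closed symplectic 4-manifold after an arbitrarily small perturbation of $\omega$.

The proof starts from a Donaldson pencil. Cutting the base along a graph and the fibers along arcs leaves only 4-balls. Near the cuts there are two commuting functions, and a Liouville flow transports them into the balls. Using a Liouville flow in this way goes back to Biran \cite{Bi} and, for Lagrangian fibrations, to \cite{EM}. Two further ingredients are needed. First, the arcs are chosen to be monotone for a fiberwise harmonic function, as in the light-cone diagrams of Giddings \& Wolpert \cite{GW}. This makes the system \emph{regular} along the two-dimensional part of the Liouville skeleton. Second, the flow depends on time and has two expansion rates, which tend to infinity at very different speeds. This makes the system smooth along the rest of the skeleton.

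The main result is also the key step towards a statement in all dimensions (cf.\ Theorem \ref{thm:high}).

\begin{introth}
Every closed symplectic manifold with rational symplectic class carries an integrable system whose degenerate points lie in finitely many submanifolds of codimension at least three.
\end{introth}

The results have limits. The degenerate orbits obtained here are flat, whereas those of \cite{HP} are parabolic. The method does not treat irrational classes, and it says nothing about real-analytic systems.

\subsection*{Organization of the paper}
Section \ref{sec:back} collects definitions and quoted results. Section \ref{sec:main} proves the main result in several steps. Section \ref{sec:high} treats higher dimensions.

\subsection*{Conventions}
Smooth means $C^\infty$, and $S^1=\R/\mathbb Z$. Symplectic manifolds are connected. A class is called rational if some positive multiple of it is integral. The Liouville vector field $X$ of a primitive $\lambda$ of $\omega$ is defined by $\omega(X,\cdot)=\lambda$.

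\section{Integrable systems, Liouville forms and Lefschetz fibrations}\label{sec:back}

\subsection{Non-degenerate singularities}

\begin{defin}[\textbf{Non-degenerate points}]
Let $x$ be a singular point of an integrable system $\Phi$, and let $L\subset T_xM$ be the tangent space to its orbit. Consider the linear combinations of the components of $\Phi$ which are critical at $x$. The point $x$ is \emph{non-degenerate} if their Hessians span a Cartan subalgebra of $\mathfrak{sp}(L^\omega/L)$, and \emph{degenerate} otherwise.
\end{defin}

This property is constant along orbits and is unchanged by composing $\Phi$ with a local diffeomorphism of $\R^n$. In dimension four, a singular point is non-degenerate in each of the following cases.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} One component is regular, and the other restricts to its level set with a Morse--Bott curve of critical points.
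\item\label{N2} Locally $M$ is a symplectic product of two surfaces, and the components are Morse functions on the respective factors.
\end{enumerate}
Near a regular point, or a point as in \ref{N1} or \ref{N2}, a fiber meets only finitely many orbits.

Two facts of calculus are used below.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let a function vanish on a closed set $Z$ and be smooth off $Z$. If the function and all its derivatives tend to $0$ at $Z$, then it is smooth.
\item\label{F2} Given $\ep_j>0$ for $j\geq0$, there is a smooth function $\ep>0$ on $(0,1]$ with $\ep'>0$ whose $C^j$-norm on $[2^{-j-1},2^{-j}]$ is at most $\ep_j$ for all $j$.
\end{enumerate}

\subsection{Liouville forms}

\begin{lemma}\label{lem:ext}
Let $S$ be a compact connected oriented surface with corners. Let $\lambda$ be the germ of a 1-form along $\partial S$ with $d\lambda>0$ and $\int_{\partial S}\lambda>0$. Then $\lambda$ extends to $S$ with $d\lambda>0$.
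\end{lemma}

\begin{proof}
Extend $d\lambda$ to an area form of total area $\int_{\partial S}\lambda$, and use that integration identifies $H^2(S,\partial S;\R)$ with $\R$.
\end{proof}

\begin{lemma}\label{lem:source}
Let $(B,d\lambda)$ be a compact symplectic manifold with corners, of dimension $2$ or $4$, which is a ball after rounding the corners. Suppose that the Liouville field points outwards along every boundary face. Then one can add to $\lambda$ the differential of a function supported in the interior, so that the new Liouville field has exactly one zero and every other orbit leaves $B$ in forward time.
\end{lemma}

\begin{proof}
Round the corners transversally to the Liouville field. In dimension four, the contact structure on the boundary is fillable, hence tight, hence standard (cf.\ Eliashberg \cite{El}). So in both dimensions $\lambda$ is identified, near the boundary, with the radial Liouville form near the boundary of a star-shaped domain. This identification extends to a symplectomorphism onto the domain. In dimension two this is Moser's theorem. In dimension four it is the theorem of Gromov and McDuff on minimal symplectic manifolds which are standard outside a star-shaped set \cite[Theorem 9.4.2]{MS}. Pull back the radial form.
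\end{proof}

The zero given by Lemma \ref{lem:source} is called the \textbf{source} of $B$.

\subsection{Lefschetz fibrations}
A Lefschetz fibration $\pi:\tM\to S^2$ has the form $z_1^2+z_2^2$ in oriented complex charts at its critical points, the \emph{nodes}. A closed 2-form on $\tM$ is \textbf{fiberwise positive} if it restricts to a positive area form on the fibers away from the nodes, and tames the complex structure of these charts at the nodes.

\begin{thm}[Donaldson \cite{D2}; Smith \cite{Sm}, cf.\ also \cite{DS}]\label{thm:don}
Let $(M,\omega)$ be a closed symplectic 4-manifold with integral class. For suitable large $k$ there is a symplectic blow-up $(\tM,\widetilde\omega)$ of $M$ at $d\ge2$ points, with equal small weights, and a Lefschetz fibration $\pi:\tM\to S^2$ with the following properties.
\begin{itemize}
\item The form $\widetilde\omega$ is fiberwise positive.
\item The exceptional spheres $E_1,\dots,E_d$ are sections.
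\item The class $[F]$ of a fiber is dual to $k[\omega]-\sum\PD[E_i]$.
\item Every fiber is connected and irreducible, with at most one node.
\end{itemize}
\end{thm}

\begin{lemma}[Thurston, Gompf \cite{Go}]\label{lem:gompf}
In this situation, let $\Omega$ be a fiberwise positive form whose class is a multiple of $\sum\PD[E_i]$, and let $\sigma$ be an area form on $S^2$. For large $T$, the form $\Omega+T\pi^*\sigma$ and the spheres $E_i$ are symplectic. The blow-down along these spheres is symplectomorphic to $M$ with a positive multiple of $\omega$.
\end{lemma}

\begin{proof}
Fiberwise positivity is a convex condition. By the Thurston--Gompf construction, the forms $(1-r)\widetilde\omega+r\Omega+T\pi^*\sigma$, $0\le r\le 1$, are symplectic for large $T$. So are the forms $\widetilde\omega+T'\pi^*\sigma$ with $0\le T'\le T$. Along the resulting path the $E_i$ are symplectic, and the class stays in the span of $\PD[F]$ and $\sum\PD[E_i]$. Blowing down gives a path of symplectic forms on $M$ with classes proportional to $[\omega]$. Rescale and apply Moser's theorem.
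\end{proof}

\section{The main theorem: from Lefschetz fibrations to integrable systems}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(M,\omega)$ be a closed symplectic 4-manifold with rational class. There is an integrable system $\Phi:M\to\R^2$ such that
\begin{enumerate}[label=(\arabic*)]
\item its degenerate points form finitely many orbits, each of dimension at most one;
\item each of its fibers is a finite union of orbits.
\end{enumerate}
\end{thm}

Rescale $\omega$ and fix $\pi:\tM\to S^2$ as in Theorem \ref{thm:don}. Section \ref{sec:cut} chooses the cuts, and Section \ref{sec:form} builds a symplectic form adapted to them. Sections \ref{sec:liou} and \ref{sec:int} construct the system away from finitely many fibers of $\pi$. Section \ref{sec:proof} completes the proof.

\subsection{Cut systems}\label{sec:cut}
Puncture each fiber at its points on the $E_i$. Given a complex structure on a smooth fiber, there is a harmonic function $h$ on the punctured fiber, unique up to an additive constant, with the following behavior. In suitable holomorphic coordinates it equals $(d-1)\log|z|$ near $E_1$, and $-\log|z|$ near the other punctures.

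Multiply $h$ by a small positive constant. Then $\{|h|\ge1\}$ consists of $d$ punctured coordinate discs, called the \emph{ends}. Rotation defines a circle action on each end. Its angle $\theta$ is oriented so that $dh\wedge d\theta>0$.

\begin{defin}[\textbf{Arcs and cut systems}]
An \emph{arc} is a curve in the punctured fiber which $h$ maps diffeomorphically onto $\R$, and which has constant angle in each of the two ends it meets. A \emph{system} is a finite set of disjoint arcs. It is a \emph{cut system} if all components of its complement in the punctured fiber are discs.
\end{defin}

\begin{lemma}\label{lem:chain}
Any two systems $\bb,\bb'$ in a smooth fiber are joined by a chain $\bb=\bb_0,\bb_1,\dots,\bb_j=\bb'$, $j\ge2$, in which consecutive systems are disjoint and $\bb_1,\dots,\bb_{j-1}$ are cut systems. In particular, cut systems exist.
\end{lemma}

\begin{proof}
Consider the vector fields $\xi$ which equal the gradient of $h$ on the ends and near the critical points, and satisfy $dh(\xi)>0$ elsewhere. They form a convex set. The critical points of $h$ are finitely many saddles, possibly multiple. So only finitely many orbits of $\xi$, the separatrices, tend to a critical point. All other orbits are arcs, and they form finitely many parallel families.

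Suppose that at most one separatrix joins two critical points. Then the separatrices form a forest, and any finite set of orbits with a member in each family is a cut system.

Choose fields $\xi_0,\xi_1$ which have the arcs of $\bb$, respectively $\bb'$, as orbits. Perturb them away from these arcs so that they have no saddle connections. Distinct saddle connections can be broken independently by perturbations with disjoint supports. Hence, by transversality, there is a path $\xi_t$ with at most one connection at each time.

Any two systems of orbits of $\xi_t$ are both disjoint from some cut system of orb of $\xi_t$. That cut system deforms to a cut system of orbits of $\xi_{t'}$ for $t'$ near $t$, and stays disjoint from them. Compactness of $[0,1]$ gives the chain.
\end{proof}

Near a singular fiber, use the following model. Take a complex structure, a function $h$ and a cut system on the normalization of the fiber. Replace one arc by three parallel copies. In the two thin regions between them choose points $x_\pm$ with $h(x_\pm)=0$, and small discs about $x_\pm$ with holomorphic coordinates $\zeta$ such that $\operatorname{Re}\zeta=h$. For small $t\in\C$, replace the two discs by the double cover $y^2=\zeta^2-t$.

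This gives a Lefschetz fibration over a disc with one irreducible singular fiber, and a smooth fiberwise harmonic function $h$. Away from the double cover, everything is independent of $t$. The resulting family of arcs is called \textbf{nodal}. In a smooth fiber, its complement consists of discs and one annulus whose core is the vanishing cycle.

Identify $\pi$ with this model over a neighborhood of a closed disc $\Delta$ about each critical value, holomorphically near the node. Extend the fiberwise complex structure over $S^2$; this is possible because complex structures on a surface form a contractible space. Normalize the additive constants smoothly. After one more rescaling, this yields a smooth function $h$ on $\tM\setminus\bigcup E_i$, whose ends form punctured disc bundles with circle actions. An \emph{angle function} is a local equivariant map from such a bundle to $S^1$.

\begin{prop}\label{prop:cells}
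There is $\gamma>0$ such that, for every $\ep>0$ and after a modification of $h$, there is a cell decomposition of $S^2$ with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item Each vertex has a sign, and each edge joins vertices of opposite signs. The faces are embedded discs and include the discs $\Delta$.
\item Near each face $R$ there is a smooth family $\bb_R$ of systems. It is nodal if $R$ is a disc $\Delta$, and consists of cut systems otherwise.
\item\label{C3} Near an edge between $R$ and $R'$, the systems $\bb_R$ and $\bb_{R'}$ are disjoint, and at least one of them is a cut system. In each end, distinct arcs of one face, or of two faces near a common edge, are at angle at least $\gamma$.
\item\label{C4} Near each $R$ there are angle functions $\theta_{i,R}$, $1\le i\le d$, whose values on each arc of $\bb_R$ vary by less than $\ep$. Near each edge, $\theta_{i,R}-\theta_{i,R'}$ varies by less than $\ep$.
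\item\label{C5} Near each vertex, $\pi$ has a trivialization in which $h$, the circle actions, the arcs and the angle functions are constant. There $h$ is a Morse function on the fiber.
\end{enumerate}
\end{prop}

\begin{proof}
A cut system extends to nearby fibers. So finitely many small closed discs, each carrying a family of cut systems, have interiors covering the closure of the complement of the discs $\Delta$. Add the discs $\Delta$ to this collection.

At each regular value lying in two of the discs, possibly equal ones, Lemma \ref{lem:chain} gives a chain between the two systems. This chain extends to nearby fibers. Finitely many chains suffice over the complement of the interiors of the discs $\Delta$. After shrinking their domains slightly, compactness gives $\gamma$. Choose angle functions for each of these finitely many families, taking the constant ones near each $\Delta$.

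Now take a cell decomposition which has the discs $\Delta$ as faces and whose other cells are very small. Each face then lies in one disc of the collection and inherits its family. Give the vertices the sign $+$, and add the midpoints of the edges with the sign $-$. Each edge lies in the domain of a chain joining the systems of its two faces. Replace it by parallel edges bounding thin bigons, one for each intermediate member of the chain. This proves (C1)--(C4).

For \ref{C5}, pull back all data by a self-map of $S^2$ which is the identity outside tiny discs about the vertices, preserves these discs, and is constant near their centers. This does not change the isomorphism class of the fibration with its sections. Finally, perturb $h$ near its fiberwise critical points over the vertices, away from all arcs.
\end{proof}

Arcs of two faces which share only a vertex may cross. This causes no difficulty, because $h$ is monotone on all of them.

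\subsection{An adapted symplectic form}\label{sec:form}
Choose a small closed disc $B_v$ about each vertex, inside the region of \ref{C5}. Put
\[
P=S^2\setminus\bigcup_v\operatorname{int}B_v,\qquad W=\pi^{-1}(P),\qquad Y=\partial W .
\]
Thicken the segments $e\cap P$, for all edges $e$, to thin disjoint rectangles $Q_e\subset P$. Let $R^+$ be the union of $R\cap P$ with the rectangles of the edges of $R$.

\begin{prop}\label{prop:form}
For small $\ep$, and after an isotopy of the arcs, the following objects exist.
\begin{itemize}
\item A smooth function $u:\tM\to[-3,3]$ which is an increasing function of $h$, and such that $3-|u|$ is a squared radius near each $E_i$.
\item A 1-form $\Lambda$ on $\tM\setminus\bigcup E_i$ such that $d\Lambda$ extends to a fiberwise positive form in the class $3\sum\PD[E_i]$.
\end{itemize}
They have the following properties.
\begin{enumerate}[label=(A\arabic*)]
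\item\label{A1} Near the $i$-th component of the \emph{collar} $\{|u|\ge1\}$ one has $\Lambda=u\,\alpha_i$, where $\alpha_i$ is a connection form which is flat near $P$.
\item\label{A2} Near each arc $b\in\bb_R$, over $R^+$, one has $\Lambda=u\,dq_b$. Here $q_b$ vanishes on $b$, and $(u,q_b)$ are coordinates on the fibers.
\item\label{A3} Near each $Q_e$ there is a trivialization in which $\Lambda$ is pulled back from the fiber. So are $u$ and $q_b$ on the sets in \ref{A1} and \ref{A2}.
\item\label{A4} Near each $B_v$, the parallel transport defined by $d\Lambda$ preserves $u$. Near $v$, the form $d\Lambda$ is pulled back from the fiber in the trivialization of \ref{C5}.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the connections.} For each edge, change $\theta_{i,R'}$ near $Q_e$ by a function on the base, of size at most $\ep$, so that $\theta_{i,R}-\theta_{i,R'}$ becomes constant there. The forms $d\theta_{i,R}$ then define a flat connection $\alpha_i$ near $P$.

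Near $\partial B_v$ write $\alpha_i=d\theta+\beta_i$, where $\theta$ is the angle in the trivialization of \ref{C5} and $\beta_i$ is a closed form on the base. Extend $\beta_i$ over $B_v$ so that it vanishes near $v$. This defines $\alpha_i$ everywhere.

\emph{Step 2: the vertices.} By Lemma \ref{lem:ext}, the punctured fiber over $v$ carries a form $\lambda^0_v$ with $d\lambda_v^0>0$ which equals $h\,d\theta$ on the ends. Let $c>0$ be small, and choose $u$ so that $u=ch$ wherever $|u|\le2$. Let $\lambda_v$ equal $c\lambda_v^0$ there, and $u\,d\theta$ on the ends.

Fix an odd function $\psi$ which vanishes on $[-\frac12,\frac12]$ and satisfies $\psi(u)=u$ for $|u|\ge\frac9{10}$. Let $\psi_i$ equal $\psi(u)$ on the $i$-th end and $0$ elsewhere. Near $B_v$ put
\[
\Lambda_v=\lambda_v+\sum_i\psi_i\beta_i .
\]
This form satisfies \ref{A1}. On the ends, its horizontal vectors are given by $du=0$ and $d\theta+\psi'(u)\beta_i=0$. Elsewhere they are those of the trivialization. So it satisfies \ref{A4}. Near $\partial B_v$ the form $d\Lambda_v$ has rank two, and the connection is flat.

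\emph{Step 3: bending the arcs.} Fix a function $\mu(u)$ supported in $(\frac12,\frac9{10})$ with integral $1$. Let $b\in\bb_R$ meet the $i$-th end. Over $R^+$, its angle $\theta_{i,R}$ is a constant plus a function $a_{b,i}$ on the base, with $|a_{b,i}|\le3\ep$. Subtract
\[
\psi'(u)\,a_{b,i}+\mu(u)\,c_b
\]
from the angle of $b$ in this end, where $c_b$ is a function on the base to be chosen.

Near $\partial B_v$, the first term does not change $\int_b\lambda_v$. Indeed $u\psi''=(u\psi'-\psi)'$, and $u\psi'-\psi$ vanishes both for small and for large $|u|$. The second term adds $c_b$ to this integral. Since the integral was $O(c)$, one can choose $c_b=O(c)$, constant near each $\partial B_v$, so that the new integrals vanish.

Take first $\ep$ and then $c$ small compared with $\gamma$. Then the disjointness in \ref{C3} persists. The new arcs are $\alpha_i$-horizontal in the collar. They are parallel for $d\Lambda_v$ near $\partial B_v$, because $da_{b,i}=\beta_i$ there.

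Near $b$, choose a nowhere zero vertical vector field tangent to the levels of $u$. Take it to be $\partial_\theta$ on the ends, and the corresponding fiberwise Hamiltonian field of $u$ near each $\partial B_v$. Let $q_b$ be its flow time from $b$. Then $dq_b=\alpha_i$ on the collar, and $d\Lambda_v=du\wedge dq_b$ near $\partial B_v$.

Near $\partial B_v$, the closed form $\Lambda_v-u\,dq_b$ vanishes on the collar and has integral zero along $b$. So it is the differential of a function vanishing on the collar. Cut off these functions with disjoint supports and subtract their differentials from $\Lambda_v$. This is possible because two sets $R^+$ overlap only along common edges, where the arcs are disjoint. Now \ref{A2} holds near $\partial B_v$.

\emph{Step 4: the edges.} Let $G$ denote the union of the collar and the arcs of the two faces of $e$, in one fiber. It is connected, and its complement consists of discs.

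Near each of the two sides $Q_e\cap\partial P$, trivialize $\pi$ by the flat connection. There $\Lambda_v$ is a form $\lambda_\pm$ on the fiber plus the differential of a function vanishing near $G$. Extend the two trivializations over $Q_e$, keeping $u$, the $q_b$ and the flat angles constant near $G$.

The forms $\lambda_+$ and $\lambda_-$ now agree near $G$. By Stokes' theorem they give each complementary disc the same area. By Moser's theorem the trivialization can be changed, away from $G$, so that $d\lambda_+=d\lambda_-$. Then $\lambda_+-\lambda_-$ is also the differential of a function vanishing near $G$.

Set $\Lambda=\lambda_-$ near $Q_e$. Correct the two forms $\Lambda_v$ by the differentials of the above functions, cut off in the base. This gives \ref{A3} and preserves the other properties.

\emph{Step 5: the faces.} Near any remaining fiber there is a form with fiberwise positive differential which satisfies \ref{A1} and \ref{A2}. For a smooth fiber, apply Lemma \ref{lem:ext} to the regions cut out by the arcs and the collar. Each boundary integral is positive, since the arcs contribute zero and the segments of $\{|u|=1\}$ contribute positively. For a singular fiber, first take a small multiple of the standard primitive on $\C^2$ near the node, and then argue in the same way.

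Patch these forms with the ones already constructed, using a partition of unity on the base. By \ref{A1}, $d\Lambda$ extends smoothly over the $E_i$, and Stokes' theorem gives its class.
\end{proof}

\subsection{Liouville fields}\label{sec:liou}
For small $\delta>0$ and $1\le\ell\le4$, consider the bands
\[
\Sigma_\ell=\{(p,q): |p|\le1,\ g\le\ell\delta\},\qquad\text{where } g=\frac{|q|}{1+p^2}.
\]
Fix a $C^1$-small odd function $r_0(p)$, supported in $(-\frac12,\frac12)$, which is linear with positive slope on $[-\frac14,\frac14]$. The Liouville field of $p\,dq+d(q\,r_0)$ is $Z=(p+r_0)\partial_p-q\,r_0'\,\partial_q$. For some $c_0>0$ it satisfies
\begin{equation}\label{eq:g}
Z(\log g)=-r_0'-\frac{2p(p+r_0)}{1+p^2}\le-c_0 .
\end{equation}

Take $\delta$ so small that \ref{A2} holds on the bands $(u,q_b)\in\Sigma_4$, and that these bands are disjoint. Identify each $Q_e$ with $\Sigma_4$ by oriented coordinates $(p,q)$, so that $e=\{q=0\}$ and $p=\pm1$ at the vertex of sign $\pm$. Write $Q_e(\ell)$ for the part corresponding to $\Sigma_\ell$. Let $R(\ell)$ be the union of $R\cap P$ with the $Q_e(\ell)$ for $e\subset R$.

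Remove the sections from $W$ and prolong the collar from $1\le|u|<3$ to $1\le|u|<\infty$, using \ref{A1}. Call the result $\widehat W$, and keep the name $Y$ for its boundary. Define subsets of $\widehat W$ by
\begin{align*}
N_1(\ell)&=\bigcup_e\pi^{-1}(Q_e(\ell)),\\
N_2(\ell)&=\{|u|\ge1\}\cup\bigcup_R\bigcup_{b\in\bb_R}\{\pi\in R(\ell),\ (u,q_b)\in\Sigma_\ell\},
\end{align*}
and put $N_i=N_i(1)$.

\subsubsection*{The first field}
By Lemma \ref{lem:ext} there is a 1-form $\lambda_P$ on $P$ with $d\lambda_P>0$, which equals $p\,dq+d(q\,r_0)$ near each $Q_e(2)$ and whose Liouville field points outwards along $\partial P$. By Lemma \ref{lem:source}, assume that each disc $(R\cap P)\setminus\bigcup Q_e(2)$ has a source $o_R$. Extend $d\lambda_P$ to an area form $\sigma$ on $S^2$.

Make two exact changes to $\Lambda$.
\begin{itemize}
\item Add the differentials of the functions $q_b\,r_0(u)$, cut off between $N_2(3)$ and $N_2(4)$. Use cut-offs which are products of a function on the base and a function on the band.
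\item Over $Q_e$, the complement in the fiber of the collar and of the bands $\Sigma_2$ consists of polygons. Apply Lemma \ref{lem:source} to each polygon. Add the differentials of the resulting functions, cut off between $Q_e(3)$ and $Q_e(4)$.
\end{itemize}

Now take $T$ so large that Lemma \ref{lem:gompf} applies to
\[
\omega_T=d\Lambda+T\pi^*\sigma .
\]
The characteristics of $Y$ are the horizontal lifts of $\partial P$, and do not depend on $T$. So for large $T$ the Liouville field of $\Lambda+T\pi^*\lambda_P$ points outwards along $Y$. Near $N_1(2)\cup N_2(2)$, it is the product of the Liouville field of $\lambda_P$ with a field on the fiber.

Consider the components of the closure of $\widehat W\setminus(N_1(2)\cup N_2(2))$. Each is a bundle of polygons over a disc, or a Lefschetz fibration over a disc with annular fiber and one node. Hence each is a 4-ball with corners. By \eqref{eq:g} and the form $u\,\alpha_i$ of $\Lambda$ on the collar, the field points outwards along all faces. Apply Lemma \ref{lem:source} to these finitely many balls, and call the resulting Liouville field $X_1$.

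\subsubsection*{Increasing the rates}
Fix a small $\eta>0$. Call an odd function $r$ supported in $(-\frac12,\frac12)$ an \emph{increment} if $|r|\le\eta$, $r'\ge-\eta$, and $r$ is linear near $0$. The slope $r'(0)$ of an increment can be arbitrarily large.

For $m\ge2$ choose increments $r_m$ and $\bar r_m$, as specified in \eqref{eq:rates} below. Add to the primitive the differentials of the functions
\[
T\chi\,q\,r_m(p)\qquad\text{and}\qquad \bar\chi\,q_b\,\bar r_m(u).
\]
Here $\chi$ is a fixed cut-off on the base, equal to $1$ near $Q_e(1)$ and supported in $Q_e(2)$. Similarly, $\bar\chi$ is a fixed cut-off equal to $1$ near $N_2(1)$ and supported in $N_2(2)$; it is only needed where $|u|\le\frac12$. The new Liouville field is
\[
X_m=X_1+A_m+B_m,
\]
where $A_m$ is supported in $N_1(2)$ and $B_m$ in $N_2(2)$. Set $A_1=B_1=0$ and $r_1=\bar r_1=0$.

In the coordinates of its band, each added field is the cut-off times $r\,\partial_p-q\,r'\partial_q$, plus a term of size $O(\eta)$. The only large term, $-q\,r'\partial_q$, is large only where it decreases $g$. So, for small $\eta$, inequality \eqref{eq:g} persists with $c_0/2$ wherever $\delta\le g\le2\delta$. This holds for the bands in the base and in the fibers, uniformly in $m$.

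Put $v_m(p)=p+r_0(p)+r_m(p)$ and $w_m(p)=p+r_0(p)+\bar r_m(p)$. Both have derivative at least $\frac12$. The following properties hold for each $X_m$, and for any time-dependent convex combination of them.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The field points outwards along $Y$. It points strictly into $N_i(\ell)$ along the rest of the boundary of this set, for $i=1,2$ and $1\le\ell\le2$. An orbit spends a uniformly bounded time in $N_i(2)\setminus N_i$.
\item\label{L2} On $N_1\cup N_2$ the field is the product of a field $X^P_m$ on $P$ with a field on the fiber. Moreover $X_m(p)=v_m(p)$ on $N_1$, and $X_m(u)=w_m(u)$ on $N_2$. On the collar, the field on the fiber is $u\,\partial_u$.
\item\label{L3} An orbit which never reaches $N_1\cup N_2\cup Y$ is the source of one of the 4-balls. An orbit in $P$ which never reaches $\partial P\cup\bigcup Q_e(1)$ is a point $o_R$. An orbit in the fiber over $Q_e(1)$ which never reaches $N_2$ is the source of a polygon.
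\end{enumerate}
Property \ref{L3} follows from \ref{L1}, since such orbits avoid the region where the field in question was changed.

Finally, write $\kappa_m=v_m'(0)$ and $\bar\kappa_m=w_m'(0)$. Choose first all $r_m$ and then all $\bar r_m$, so that both sequences increase and
\begin{equation}\label{eq:rates}
\kappa_m\ge m,\qquad \bar\kappa_m\ge m\bigl(1+\|A_m\|_{C^m}+\|A_{m+1}\|_{C^m}\bigr)\qquad(m\ge2).
\end{equation}
Norms are taken on the compact set $\{|u|\le2\}$.

\subsection{The two integrals}\label{sec:int}
Let $0=t_1<t_2<\cdots$ be times with gaps at least $2$; they are chosen in Lemma \ref{lem:smooth}. Define a time-dependent Liouville field $X_t$ as follows. It equals $X_m$ on $[t_m,t_{m+1}-1]$, and passes to $X_{m+1}$ on $[t_{m+1}-1,t_{m+1}]$ by means of a fixed cut-off. Define $X^P_t$, $A_t$, $v_t$, $w_t$, $\kappa_t$ and $\bar\kappa_t$ in the same way.

Let $\varphi_t$, $\varphi_t^P$, $a_t$ and $b_t$ be the flows from time $0$ of $X_t$, $X^P_t$, $v_t$ and $w_t$. The first two are defined until the orbit reaches the boundary, and their inverses are defined everywhere. One has $\varphi_t^*\omega_T=e^t\omega_T$.

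For $x\in\widehat W$, let $s(x)\in[0,\infty]$ be the time at which its orbit reaches $Y$. If $s(x)<\infty$, let $\pm$ be the sign of the vertex reached. Define
\begin{align*}
f(x)&=\begin{cases}a_{s(x)}^{-1}(\pm1)&\text{if } s(x)<\infty,\\0&\text{otherwise,}\end{cases}\\
K(x)&=\begin{cases}b_t^{-1}\bigl(u(\varphi_t x)\bigr)&\text{if }\varphi_tx\in N_2\cup Y,\\0&\text{if there is no such } t.\end{cases}
\end{align*}
By \ref{L1} and \ref{L2}, the value $K(x)$ does not depend on the choice of $t$.

Define $f^P_t$ on $P$ by the same formula as $f$, using the orbit of $X^P$ which is at the given point at time $t$. By \ref{L2},
\begin{equation}\label{eq:f}
f(x)=f_t^P(\pi(\varphi_tx))\ \text{ if }\varphi_tx\in N_1\cup N_2,\qquad f^P_t=a_t^{-1}\circ p\ \text{ on }Q_e(1).
\end{equation}
On the collar, $(f,K)=(f_0^P\circ\pi,u)$. So both functions make sense on $W$, including the sections.

\begin{lemma}\label{lem:smooth}
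If the times $t_m$ grow fast enough, then $f$ and $K$ are smooth.
\end{lemma}

\begin{proof}
Below, $C_\nu$ denotes constants depending on an order of differentiation $\nu$, and $C(\nu,m)$ denotes constants which also depend on $m$. None of them depends on the times $t_j$. Only finitely many such families occur, here and in Step 1 of Section \ref{sec:proof}. Choose $t_m$ so large that
\begin{equation}\label{eq:times}
C(\nu,m)\le e^{t_m}\qquad\text{for all }\nu\le m .
\end{equation}

\emph{Two estimates.} For $t\in[t_m,t_{m+1}]$, one has on $[-3,3]$
\begin{equation}\label{eq:contract}
\|a_t^{-1}\|_{C^\nu}\le C(\nu,m)\,e^{-\int_0^t\kappa},\qquad
\|b_t^{-1}\|_{C^\nu}\le C(\nu,m)\,e^{-\int_0^t\bar\kappa}.
\end{equation}
Indeed $v_t'\ge\frac12$. So after a time depending only on $m$, the backward flow carries $[-3,3]$ into an interval on which $v_1,\dots,v_{m+1}$ are all linear. From then on the flow is linear. The same argument applies to $w_t$.

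Secondly, if a vector field has $C^\nu$-norm at most $L(t)$ along an orbit, then Gronwall's inequality bounds the $\nu$-jet of its flow at the initial point by $C_\nu\exp(C_\nu\int L)$.

\emph{The function $K$.} Let $\tau(x)$ be the first time at which the orbit of $x$ reaches $N_2\cup Y$. By \ref{L1}, the set $\{\tau<\infty\}$ is open and $K$ is smooth on it. Moreover $\tau$ tends to $\infty$ at the complement.

Let $\tau=\tau(x)\in[t_m,t_{m+1}]$, and put $y=\varphi_\tau x$. The function $b_\tau\circ K\circ\varphi_\tau^{-1}$ equals $u$ on $N_2$, so it has the same jet as $u$ if $y\in N_2$. If $y\in Y$, its $\nu$-jet at $y$ is bounded by $C(\nu,m)$, by transversality and the implicit function theorem.

By \ref{L1}, the orbit meets the supports of the $B_j$ only for a bounded time before $\tau$. The two estimates therefore bound the $\nu$-jet of $K$ at $x$ by
\[
C(\nu,m)\exp\int_0^\tau\Bigl(C_\nu\bigl(1+\|A_t\|_{C^\nu}\bigr)-\bar\kappa_t\Bigr)dt .
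\]
By \eqref{eq:rates} the integrand tends to $-\infty$. By \eqref{eq:times} the whole expression tends to $0$ as $\tau\to\infty$. So $K$ is smooth by \ref{F1}.

\emph{The function $f$.} Apply the same argument in $P$. Suppose that an orbit starts from $z$ at time $t$ and first reaches $\partial P\cup\bigcup Q_e(1)$ at a time $\tau\in[t_m,t_{m+1}]$. It meets the supports of the $A_j$ only for a bounded time before $\tau$. So the $\nu$-jet of $f_t^P$ at $z$ is at most
\begin{equation}\label{eq:base}
C(\nu,m)\exp\Bigl(C_\nu\tau-\int_0^\tau\kappa\Bigr).
\end{equation}
This decays faster than every exponential in $\tau$. Hence $f_t^P$ is smooth and flat at the points $o_R$. Since $\tau\ge t$, the norm $\|f_t^P\|_{C^\nu}$ decays faster than every exponential in $t$.

By \eqref{eq:f} and \ref{L3}, the function $f$ is smooth except possibly at the sources of the 4-balls. Let $x$ be near such a source, and let $\tau\in[t_m,t_{m+1}]$ be the first time at which its orbit reaches $N_1\cup N_2\cup Y$. By \ref{L1}, the $\nu$-jet of $\varphi_\tau$ at $x$ is at most $C(\nu,m)e^{C_\nu\tau}$.

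If the orbit reaches $N_1\cup N_2$, combine this with \eqref{eq:f} and the decay of $f^P_\tau$. If it reaches $Y$, combine it with \eqref{eq:contract}. In both cases the $\nu$-jet of $f$ at $x$ tends to $0$ as $\tau\to\infty$, and \ref{F1} applies.
\end{proof}

\begin{lemma}\label{lem:sing}
The functions $f$ and $K$ Poisson commute. Every singular point of $(f,K)$ in $\widehat W$ is of type \ref{N1}, or lies in one of the following sets:
\begin{enumerate}[label=(\alph*)]
\item\label{Sa} the finitely many sources of the 4-balls;
\item\label{Sb} finitely many curves, each contained in a single one-dimensional orbit;
\item\label{Sc} the set of points whose $\varphi_t$-orbit enters the collar over some point $o_R$.
\end{enumerate}
The fiber $f=K=0$ meets only finitely many orbits of $(f,K)$.
\end{lemma}

\begin{proof}
On $\{s<\infty\}$, the map $(s,y)\mapsto\varphi_s^{-1}(y)$, with $y\in Y$, gives coordinates in which
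\begin{equation}\label{eq:hit}
(f,K)=\bigl(a_s^{-1}(\pm1),\,b_s^{-1}(u(y))\bigr).
\end{equation}
Thus $f$ is regular there. The conformally symplectic map $\varphi_s$ takes the characteristics of a level set of $f$ to those of $Y$. By \ref{A4}, $u$ is constant along the latter. So $\{f,K\}=0$ on this set, and its singular points are of type \ref{N1} by \ref{C5}.

Now suppose that $s(x)=\infty$ and that $x$ is not a source of a 4-ball. By \ref{L3} there are three cases.
\begin{itemize}
\item \emph{The orbit enters $N_1\cap N_2$.} Then $p=0$ along it. For large $t$, the pair $(f,K)$ equals $(a_t^{-1}\circ p,\ b_t^{-1}\circ u)\circ\varphi_t$ near $x$. So $x$ is regular.
\item \emph{The orbit enters $N_1$ but never $N_2$.} Then it enters a segment $\{p=0\}\times\{\text{source of a polygon}\}$. Here $df\neq0$ and $dK=0$.
\item \emph{The orbit enters $N_2$ but never $N_1$.} Then it stays over some $o_R$. If $K(x)\ne0$, it enters the collar, which is case \ref{Sc}. Otherwise it enters a segment $\{o_R\}\times\{u=0\}$ in a band. Here $dK\ne0$ and $df=0$.
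\end{itemize}

There are finitely many of these segments, and each is forward invariant. So the preimages of one segment under the maps $\varphi_t$ form an increasing union, which is a connected curve. Because of the product structure in \ref{L2}, the Hamiltonian field of the regular component is tangent to this curve. This gives \ref{Sb}.

The three cases show that $\{s=\infty\}$ has measure zero. So $f$ and $K$ commute everywhere.

Finally, the remaining points with $f=K=0$ flow into one of finitely many forward invariant squares $\{p=u=0\}$ in $N_1\cap N_2$. The preimages of one square form a connected set of regular points of this fiber, and so lie in one orbit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It remains to remove the degenerate surfaces \ref{Sc}, to extend the system over the discs $B_v$, and to blow down.

\begin{proof}[Proof of Theorem \ref{thm:main}]
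\emph{Step 1: removing the degenerate surfaces.} Let $P_0$ be the union of the $Q_e(1)$ and a thin forward invariant closed neighborhood of $\partial P$. On $P_0$ the function $a_t\circ f^P_t$ does not depend on $t$. It equals $p$ on $Q_e(1)$, and $\pm e^{-s}$ at flow time $s$ from $\partial P$. Extend it to a Morse function $H$ on $P$, and put
\[
D(z,t)=a_t^{-1}\bigl(H(\varphi^P_tz)\bigr)-f_0^P(z).
\]
This vanishes as soon as the orbit of $z$ has entered $P_0$, and is understood to be $0$ from then on.

The function $f_0^P+D(\cdot,t)$ is Morse for every $t$. The support of $D(\cdot,t)$ shrinks to the points $o_R$ as $t\to\infty$. The estimates leading to \eqref{eq:base} apply on this support, and each $t$-derivative costs only a further factor $C(\nu,m)$. So all derivatives of $D$ decay faster than every exponential in $t$. Consequently $D(z,1/\ep)$ extends smoothly to $\ep=0$, and is flat there.

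Fix a face $R$ and a component of the collar, say with $u>0$; the other sign is symmetric. Near $o_R$ the collar has product coordinates $(z,u,\theta)$. For $0<c<3$, choose $t$ with $b_t(c)\ge1$. For $z$ close enough to $o_R$, put
\[
\iota(z,c,\theta)=\varphi_t^{-1}\bigl(\varphi^P_tz,\ b_t(c),\ \theta\bigr).
\]
By \ref{L2} this does not depend on $t$. After shrinking their domains, the maps $\iota$ are embeddings with disjoint images, and these images cover the set \ref{Sc}. In these coordinates $(f,K)=(f_0^P(z),c)$. The symplectic form is the sum of a form in $z$ and a form in $(c,\theta)$. So every function of $(z,c)$ commutes with $K$.

On these images, replace $f$ by
\[
f_0^P(z)+D\bigl(z,1/\ep(|c|)\bigr).
\]
Here $\ep$ is as in \ref{F2} near $0$, and is constant on $[1,3]$. Choose it so small that the change is supported well inside the images. On each dyadic interval of $|c|$, the derivatives of $\iota^{-1}$ are bounded on a compact set containing this support. Hence, if the $\ep_j$ decrease fast enough, all derivatives of the change tend to $0$ as $K\to0$. The new $f$ is smooth by \ref{F1}.

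The new pair still commutes, and has the same jets as the old one along $\{K=0\}$. Where $K\ne0$, its singular points off the sections are now of type \ref{N1}. Near the sections, $f$ is the pull-back of a Morse function on $P$, $K=u$, and $\alpha_i$ is flat. So the singular points on the sections are of type \ref{N1} or \ref{N2}.

\emph{Step 2: extension over the discs $B_v$.} There are two natural parametrizations $[0,s_0)\times Y\to W$ of a neighborhood of $Y$.

The first is $\varphi_s^{-1}(y)$. On the collar this multiplies $u$ by $e^{-s}$. Alter it for $2\le|u|\le3$ so that it preserves $u$ near the sections. By \eqref{eq:hit}, in this parametrization
\begin{equation}\label{eq:collar}
(f,K)=\bigl(a_s^{-1}(\pm1),\ \tilde b_s(u(y))\bigr),
\end{equation}
where the $\tilde b_s$ are diffeomorphisms of $[-3,3]$ equal to the identity near $\pm3$.

The second is parallel transport along the flow lines of $X^P_1$. It preserves $u$, by \ref{A4}.

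The two agree near the sections. By uniqueness of collar neighborhoods, there is an isotopy $\Psi_r$ of $W$, supported near $Y$ and fixed on $Y$ and near the sections, such that $(f,K)\circ\Psi_1$ is given by \eqref{eq:collar} in the second parametrization.

Extend $(f,K)\circ\Psi_1$ over $\pi^{-1}(B_v)$ as follows. The first component is a function on $B_v$ whose only critical point is a non-degenerate extremum at $v$. The second is $\tilde b_s(u)$, continued to small $s<0$ in such a way that it becomes $u$. By \ref{A4}, these functions commute for $\omega_T$ over $B_v$ and near $Y$. Their singular points there are of type \ref{N1} or \ref{N2}. On $W$, the pair commutes for $\Psi_1^*\omega_T$.

To join the two forms, write $\Psi_r^*\omega_T-\omega_T=d\vartheta_r$ by the homotopy formula. The form $\vartheta_r$ vanishes at the points of $Y$ and near the sections. Let $\chi(s)$ pass from $0$ to $1$ in a very short interval $(0,s_1)$, with $|s\chi'|$ very small. Put
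\[
\omega^{(r)}=\omega_T+d(\chi\vartheta_r)=(1-\chi)\,\omega_T+\chi\,\Psi_r^*\omega_T+\chi'\,ds\wedge\vartheta_r .
\]
Along $Y$, the forms $\omega_T$ and $\Psi_r^*\omega_T$ have the same restriction to $TY$ and define the same orientation. So their convex combinations are non-degenerate near $Y$. The last term is $O(|s\chi'|)$. Thus the $\omega^{(r)}$ are cohomologous symplectic forms.

Where $\chi$ varies, the regular levels of \eqref{eq:collar} are isotropic for each of the three terms. So the extended pair commutes for $\omega^{(1)}$. Condition \ref{N1} does not involve the symplectic form. Moser's theorem now transports the pair to an integrable system on $(\tM,\omega_T)$, without changing it near the sections.

\emph{Step 3: blowing down.} Near $E_i$, the function $3-|K|$ generates the circle action on the collar. The function $f$ is invariant, and is Morse on each reduced sphere. By the equivariant neighborhood theorem, the blow-down replaces $E_i$ by a closed ball in $\C^2$, in such a way that $K$ is an affine function of $|z|^2$ just outside the ball. Extend $K$ by the same formula.

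Just outside the ball, $f$ is a family of Morse functions on $\C\mathrm P^1$ parametrized by $|z|^2$, and this family is smooth up to the boundary. Reparametrize it so that it is constant near the boundary sphere, and continue it as a constant family inside. Then multiply it by a function of $|z|^2$ which is positive for $z\neq0$, flat at $0$, and equal to $1$ near the boundary. Apart from the center of the ball, all new singular points are of type \ref{N1}.

By Lemma \ref{lem:gompf}, this gives an integrable system on $(M,\omega)$. Its degenerate points lie in the sets \ref{Sa} and \ref{Sb} of Lemma \ref{lem:sing}, or are centers of the $d$ balls. This proves (1).

The fiber $f=K=0$ lies in the part of $W$ away from the sections, and is a finite union of orbits by Lemma \ref{lem:sing}. Each center is isolated in its fiber. All other points are regular or of type \ref{N1} or \ref{N2}. Since fibers are compact, this proves (2).
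\end{proof}

\section{Integrable systems in higher dimensions}\label{sec:high}

The following decomposition is due to Biran \cite{Bi} for K\"ahler manifolds. In general it follows from Giroux's theorem \cite{Gi} that Donaldson's hypersurfaces \cite{D1} can be chosen with Weinstein complement. In this section, submanifolds are injectively immersed and need not be closed.

\begin{thm}[Donaldson, Biran, Giroux]\label{thm:biran}
Let $(M,\omega)$ be a closed symplectic manifold of dimension at least four with rational class. After rescaling $\omega$, there are a closed symplectic submanifold $D$ of codimension two, and a compact set $L$ which is a finite union of isotropic submanifolds, with the following property. The complement $M\setminus L$ is symplectomorphic to an open unit disc bundle $\mathrm{pr}:N\to D$ with the form
\[
\mathrm{pr}^*\omega_D+d(\rho\,\alpha).
\]
Here $\omega_D=\omega|_D$, the function $\rho$ is the squared radius, and $\alpha$ is a connection with $d\alpha=-\mathrm{pr}^*\omega_D$.
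\end{thm}

The set $L$ has codimension at least $n$. So it can be absorbed into a degenerate set of codimension three as soon as $n\geq3$. This fails for $n=2$, which is the case supplied by Theorem \ref{thm:main}.

\begin{thm}\label{thm:high}
Every closed symplectic manifold $(M^{2n},\omega)$ with rational class carries an integrable system whose degenerate points lie in a finite union of submanifolds of codimension at least three.
\end{thm}

\begin{proof}
For $n=1$ take a Morse function, and for $n=2$ use Theorem \ref{thm:main}. Let $n\ge3$, and apply Theorem \ref{thm:biran}. By induction, $D$ carries a system $\Phi_D$ as in the statement.

The functions $\rho$ and $\Phi_D\circ\mathrm{pr}$ commute on $N$. Indeed, $\rho$ generates the rotation of the fibers, and the reduced space at level $\rho$ is $(D,(1-\rho)\omega_D)$.

Over a regular or non-degenerate point of $\Phi_D$, the system $(\rho,\Phi_D\circ\mathrm{pr})$ is regular or non-degenerate. For $\rho>0$ this follows by reduction. For $\rho=0$, the linearization is the direct sum of that of $\Phi_D$ and an elliptic block.

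Let $\ep$ be as in \ref{F2}, and define
\[
\Phi=\ep(1-\rho)\cdot\bigl(1,\ \Phi_D\circ\mathrm{pr}\bigr)\ \text{ on } N,\qquad \Phi=0\ \text{ on } L .
\]
The map $\rho:N\to[0,1)$ is proper. So, if the $\ep_j$ decrease fast enough, all derivatives of $\Phi$ tend to $0$ at $L$. Thus $\Phi$ is smooth by \ref{F1}.

Since $\ep>0$ and $\ep'>0$, the map $\Phi$ differs on $N$ from $(\rho,\Phi_D\circ\mathrm{pr})$ by a local diffeomorphism of $\R^n$. Hence $\Phi$ is an integrable system. Its degenerate points lie in $L$ or over degenerate points of $\Phi_D$, and both sets have codimension at least three.
\end{proof}

\end{document}
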